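\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Core}{\textsc{Core}}

\title{Accelerated Linear-memory Conditional Gradient Algorithms\\ for Polytopes with Sparse Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth convex function with quadratic growth and condition number $\kappa$, over a polytope of normalized diameter $D$ whose optimal face has dimension less than $k$. Linear-memory conditional gradient methods are known to reach error $\epsilon$ in $O(\kappa kD^2\log(1/\epsilon))$ iterations. This line of work starts with Garber and Meshi's result for $0/1$ polytopes, and Garber recently extended it to general polytopes. The bound has two weaknesses:
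\begin{enumerate}
\item it allows far more gradient evaluations than an accelerated method needs;
\item it charges $\kappa k$ linear optimizations for every additional bit of accuracy.
\end{enumerate}
We remove both, with linear memory and without any complementarity assumption:
\begin{enumerate}
\item the optimal number $O(\sqrt\kappa\log(1/\epsilon))$ of gradients suffices, with no increase in the order of the number of linear optimizations;
\item if the minimizer is unique, $\tilde O\big(\kappa kD^2\min\{k,D^4\}+\sqrt\kappa\,kD^2\log(1/\epsilon)\big)$ linear optimizations suffice, so that the term linear in $\kappa$ is paid only once.
\end{enumerate}
We also prove that $\Omega(\kappa k)$ linear optimizations are necessary on the simplex. For $D=O(1)$, the one-time term is therefore optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

Over many polytopes, minimizing a linear function is much cheaper than projecting. The conditional gradient (CG) method \cite{FW} exploits this by accessing the feasible set only through a linear optimization oracle (LOO). Its error after $t$ steps is $O(1/t)$. For strongly convex objectives, variants with away-steps converge linearly \cite{GH,LJJ}, but they store a list of vertices and their rates depend on the ambient dimension $n$.

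Garber and Meshi \cite{GM} avoided both costs by computing away-steps with the oracle itself. For polytopes $\{x\ge0,\ Ax=b\}$ with $0/1$ vertices, their main theorem gives error $\epsilon$ after $O(\kappa\,\mathrm{card}(x^*)D^2\log(1/\epsilon))$ iterations with $O(n)$ memory. Here $\kappa$ is the condition number, $D$ is the diameter, and $\mathrm{card}(x^*)$ is the number of non-zeros of the solution. Bashiri and Zhang \cite{BZ} replaced $\mathrm{card}(x^*)$ by $k$, one plus the dimension of the optimal face, and treated general polytopes at the price of a factor $n$. Affine-invariant versions appear in \cite{WPP}. The best result to date is due to Garber \cite{G26}, whose parameter-free method makes $O(\kappa kD^2\log(1/\epsilon))$ LOO calls on general polytopes under quadratic growth. All of these iteration bounds are linear in $\kappa$.

Acceleration has so far come with other costs. Conditional gradient sliding \cite{LZ} uses the optimal number of gradients but $O(1/\epsilon)$ LOO calls. Locally accelerated methods \cite{DCP,CDLP} store vertices, and accelerate only after a burn-in that depends on a critical radius or gap, which can be arbitrarily small. The sparse accelerated methods of \cite{G25} rely on complementarity conditions. The difficulty is that the projections inside an accelerated method can be dense even when $x^*$ is sparse. Indeed, for the related weak proximal oracles, $\Omega(\kappa)$ calls are necessary in a black-box model \cite{G26b}.

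We show that sparsity, linear memory and acceleration are compatible, with no dependence on a complementarity margin or on the smallest non-zero entry of $x^*$. Table \ref{tab} compares the bounds. Throughout, $\tilde O$ hides powers of $\log(2\kappa kD)$ only, and never a function of $\epsilon$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
Paper & gradients & LOO calls & memory\\\hline
Lan \& Zhou \cite{LZ} & $\sqrt\kappa L$ & $\beta D^2/\epsilon$ & $n$\\\hline
Garber \& Hazan \cite{GH} & $\kappa nD^2L$ & $\kappa nD^2L$ & $n^2$\\\hline
Garber \& Meshi \cite{GM} ($0/1$ only) & $\kappa\,\mathrm{card}(x^*)D^2L$ & $\kappa\,\mathrm{card}(x^*)D^2L$ & $n$\\\hline
Garber \cite{G26} & $\kappa kD^2L$ & $\kappa kD^2L$ & $n$\\\hline
Theorem \ref{thm:one} & $\sqrt\kappa L$ & $\kappa kD^2L$ & $n$\\\hline
Theorem \ref{thm:two} (in $\tilde O$) & $\sqrt\kappa L$ & $\kappa kD^2\min\{k,D^4\}+\sqrt\kappa\,kD^2L$ & $n$\\\hline
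Theorem \ref{thm:lb} (lower bound) & & $\kappa k$ & \\\hline
\end{tabular}
\caption{Cost of reaching error $\epsilon$, where $\beta$ is the smoothness constant and $L=\log(\beta D^2/\epsilon)$.}\label{tab}
\end{table}

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the setting. Section \ref{sec:app} states the algorithms and the two upper bounds, and Section \ref{sec:ex} specializes them to some familiar polytopes. Section \ref{sec:an} proves the upper bounds and Section \ref{sec:lb} proves the lower bound.

\section{Preliminaries}\label{sec:pre}

\subsection{Setting}
As in \cite{G26}, we minimize $f$ over a polytope
\[
\mP=\{x\in\reals^n \mid Ax=b,\ x(i)\ge0\ \ \forall i\in I\},\qquad I\subseteq[n].
\]
Every polytope takes this form after adding slack variables. We assume that $\mP$ is not a single point. We scale it so that every $v$ in the vertex set $\mV$ has $v(i)=0$ or $v(i)\ge1$ for each $i\in I$. Its Euclidean diameter $D$ is then at least $1$.

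The function $f:\reals^n\to\reals$ is convex and has a $\beta$-Lipschitz gradient. Let $X^*$ be its set of minimizers over $\mP$, let $f^*$ be the minimum, and put $h(x)=f(x)-f^*$. We assume \emph{quadratic growth}:
\[
h(x)\ge\tfrac\alpha2\operatorname{dist}(x,X^*)^2\qquad\forall x\in\mP,
\]
with $0<\alpha\le\beta$. This holds in particular when $f$ is $\alpha$-strongly convex. We set $\kappa=\beta/\alpha$, and we let $k$ be an integer larger than the dimension of the smallest face containing $X^*$. In the setting of \cite{GM} one may take $k=\mathrm{card}(x^*)$. The algorithms are given $\alpha,\beta,k$ and $D$.

For $x^*\in X^*$, $g^*=\nabla f(x^*)$ and $x\in\mP$, we use the standard inequalities
\begin{equation}\label{eq:std}
0\le g^*\cdot(x-x^*)\le h(x)\le g^*\cdot(x-x^*)+\tfrac\beta2\|x-x^*\|^2,\qquad
\|\nabla f(x)-g^*\|^2\le2\beta h(x).
\end{equation}
The first is an equality on the smallest face containing $x^*$.

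A face of $\mP$ is obtained by setting some coordinates in $I$ to zero. Optimizing over a face, or finding that it is empty, takes one LOO call with prohibitive costs on those coordinates \cite{GM}.

\subsection{Partial sums of vertices}
Let $\mC=\{tx\mid t\ge0,\ x\in\mP\}$, and call $m(tx)=t$ the \emph{mass} of $tx$. Since $\mP$ is bounded and not a point, $b\ne0$, so the mass is well defined and additive. For $u,u'\in\mC$ write $u\preceq u'$ if $u'-u\in\mC$. Again because $\mP$ is bounded and not a point, this is equivalent to $u(i)\le u'(i)$ for all $i\in I$. Two elements of $\mC$ with the same mass $\mu$ are at distance at most $\mu D$.

For $0\neq z\in\mC$, let $\mF(z)$ be the smallest face containing $z/m(z)$, and put $\dim\mF(0)=-1$. By Carath\'eodory's theorem, $z$ is a positive combination of at most $\dim\mF(z)+1$ vertices of $\mF(z)$.

To \emph{peel} a vertex $v\in\mF(z)$ off $z$ is to subtract $\lambda v$, where $\lambda=\min\{z(i)/v(i)\mid i\in I,\ v(i)>0\}$. This lowers $\dim\mF(z)$. A vector that only decreases can therefore be peeled at most $\dim\mF(z)+1$ times.

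A \emph{split} of $x\in\mP$ is a pair $z,p\in\mC$ with $x=z+p$. Finally, for $\tau>0$ define the thresholded face
\[
\mG(x,\tau)=\{y\in\mP\mid y(i)=0\text{ for all } i\in I\text{ with }x(i)\le\tau\}.
\]

\section{Our Approach}\label{sec:app}

\subsection{Away-steps on a thresholded face}
Near $x^*$, a suitably thresholded face $\mG$ has dimension $O(k)$ and carries almost all the mass of $x^*$. We therefore keep the iterate as a sum of three vectors:
\begin{itemize}
\item a part $z\in\cone\mG$ that only decreases and supplies the away-steps;
\item a part $w\in\cone\mG$ that collects new vertices of $\mG$;
\item a part $p$ of small mass that collects arbitrary vertices.
\end{itemize}
The part $p$ may be dense, but it shrinks by ordinary averaging and is never peeled. Algorithm \ref{alg:round} performs one \emph{round} of such steps. The parameter $\Delta$ bounds the mass that has to leave $z$, and $\rho$ bounds the mass needed outside $\mG$.

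\begin{algorithm}[h]
\caption{One round}\label{alg:round}
\begin{algorithmic}[1]
\STATE input: a function $\phi$, a face $\mG$, a split $(z,p)$ with $z\in\cone\mG$, and $\Delta,\rho,T$
\STATE $\gamma\gets3/T$, \ $w\gets0$
\FOR{$T$ steps}
\STATE $y\gets z+w+p$, \ $g\gets\nabla\phi(y)$
\STATE $v^+\gets\arg\min_{v\in\mV}g\cdot v$, \ $v^\circ\gets\arg\min_{v\in\mV\cap\mG}g\cdot v$
\WHILE{$z\neq0$}
\STATE $v^-\gets\arg\max_{v\in\mV\cap\mF(z)}g\cdot v$
\STATE if $z-\gamma\Delta v^-\in\mC$, leave the loop; otherwise peel $v^-$ off $z$ and add the peeled part to $w$
\ENDWHILE
\STATE $\mu\gets1-m(z)$; \ $\delta\gets\Delta$ if $z\ne0$, and $\delta\gets0$ otherwise
\STATE $z\gets z-\gamma\delta v^-$, \ $w\gets(1-\gamma)w+\gamma(\mu+\delta-\rho)v^\circ$, \ $p\gets(1-\gamma)p+\gamma\rho v^+$
\ENDFOR
\STATE return the split $(z+w,\,p)$
\end{algorithmic}
\end{algorithm}

\subsection{A method with optimal gradient complexity}
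We work in phases, each of which halves a radius $r$. Put $N=\lceil8\sqrt\kappa\rceil\le9\sqrt\kappa$ and $\theta_t=2/(t+1)$.

\begin{definition}
A split $x=z+p$ is an \emph{$r$-state} if $h(x)\le\alpha r^2/2$, $\dim\mF(z)\le2k-2$ and $m(p)\le112\sqrt k\,r$.
\end{definition}

Algorithm \ref{alg:slide} uses rounds to solve the subproblems of an accelerated method. Its outer loop follows \cite{LZ}. The use of two outputs per subproblem, a last iterate and an average, is borrowed from gradient sliding \cite{Lan16}.

\begin{algorithm}[h]
\caption{Sliding phase}\label{alg:slide}
\begin{algorithmic}[1]
\STATE input: an $r$-state $x=z+p$
\STATE $\tau\gets14r/\sqrt k$, \ $\rho\gets28\sqrt k\,r$, \ $\mG\gets\mG(x,\tau)$, \ $x_0\gets x$, \ $c_0\gets x$
\STATE while some $i\in I$ has $x(i)\le\tau$ and $z(i)>0$, peel off $z$ a vertex maximizing $v(i)$ over $\mF(z)$, and add the peeled part to $p$\label{ln:prune}
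\FOR{$t=1,\dots,N$}
\STATE $u_t\gets(1-\theta_t)x_{t-1}+\theta_tc_{t-1}$, \ $\lambda_t\gets4\beta/t$, \ $\phi_t(y):=\nabla f(u_t)\cdot y+\frac{\lambda_t}2\|y-c_{t-1}\|^2$
\STATE starting from the split left by line \ref{ln:prune}, run $\lceil\log_2(18N)\rceil$ consecutive rounds on $\phi_t$ and $\mG$ with $\Delta=\rho$; round $l$ has $T=2^l\lceil2\cdot10^4kD^2\rceil$
\STATE alongside, start from $c=x$ and set $c\gets(1-\gamma)c+\gamma y$ at every step, where $y$ is the point before the step
\STATE $y_t\gets$ the last point, \ $c_t\gets c$, \ $x_t\gets(1-\theta_t)x_{t-1}+\theta_ty_t$
\ENDFOR
\STATE return $x_N$, whose split is the corresponding average of the splits of $y_1,\dots,y_N$
\end{algorithmic}
\end{algorithm}

If $\rho\ge1$, we replace line \ref{ln:prune} by $(z,p)\gets(0,x)$, and a round means $T$ ordinary CG steps $y\gets y+\gamma(v^+-y)$ that keep the split $(0,y)$.

As in \cite{GM}, we start from a vertex $x$ minimizing $\nabla f(x')\cdot v$, where $x'$ is any vertex. Smoothness and convexity give $h(x)\le\beta D^2/2$, so $(x,0)$ is a $\sqrt\kappa D$-state.

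\begin{theorem}\label{thm:one}
Algorithm \ref{alg:slide} turns an $r$-state into an $(r/2)$-state with $O(\sqrt\kappa)$ gradient evaluations and $O(\kappa kD^2)$ LOO calls. Hence, for $0<\epsilon\le\beta D^2/4$, repeating it yields $x\in\mP$ with $h(x)\le\epsilon$ after
\[
O\Big(\sqrt\kappa\,\log\frac{\beta D^2}\epsilon\Big)\ \text{gradient evaluations}\quad\text{and}\quad
O\Big(\kappa kD^2\log\frac{\beta D^2}\epsilon\Big)\ \text{LOO calls}.
\]
\end{theorem}

\subsection{A method that pays for the condition number only once}
Suppose now that the minimizer $x^*$ is unique, and write it as a convex combination of at most $k$ vertices. At radius $r$, vertices of weight much larger than $r$ already lie in the thresholded face, and vertices of much smaller weight do not yet matter. Only the remaining $\nu$ vertices have to be searched for, and each vertex belongs to this group at only a few scales. We make the expensive part of a phase proportional to $\nu$, guess $\nu$ by doubling, and check each guess with a certificate.

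We need one more subroutine, $\Core(x,r)$. Put $c(i)=\max\{x(i)-r,0\}$ for $i\in I$, and start from $z=0$. While some vertex $v$ vanishes at every $i\in I$ with $z(i)=c(i)$, add to $z$ the largest multiple of $v$ that keeps $z\le c$ on $I$. Return $z$.

\begin{algorithm}[h]
\caption{Restricted phase}\label{alg:res}
\begin{algorithmic}[1]
\STATE input: $x\in\mP$, a radius $r<1/(3k)$, and an integer guess $0\le\nu\le k$
\STATE $\mG\gets\mG\big(x,r/\sqrt{\max\{\nu,1\}}\big)$, \ $\rho\gets\big(2\sqrt\nu+\frac1{\kappa D^2}\big)r$, \ $\zeta\gets\beta r^2/N$
\STATE $\bar z\gets\Core(x,r)$, rescaled to mass $1$; \ $\psi_0(y):=2\beta\|y-x\|^2$
\FOR{$t=0,\dots,N$}
\STATE if $t\ge1$: \ $u_t\gets(1-\theta_t)x_{t-1}+\theta_ty_{t-1}$, \ $\psi_t(y):=\psi_{t-1}(y)+t\big[f(u_t)+\nabla f(u_t)\cdot(y-u_t)\big]$
\STATE $(z,p)\gets(\bar z,0)$, \ $\eta\gets10\sqrt\kappa\,kDr$
\WHILE{$2\beta\eta^2>\zeta$}
\STATE run a round on $\psi_t$ and $\mG$ with $\Delta=2\sqrt k\,\eta+\rho D^2$ and $T=\lceil1500\Delta^2D^2/\eta^2\rceil$; halve $\eta$
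\ENDWHILE
\STATE $y_t\gets z+p$; \ $x_t\gets y_0$ if $t=0$, and $x_t\gets(1-\theta_t)x_{t-1}+\theta_ty_t$ otherwise
\ENDFOR
\STATE return $x_N$
\end{algorithmic}
\end{algorithm}

Let $B$ be the smallest power of two with $B\ge6\kappa kD^2$. The full method runs sliding phases until $r<1/(3k)$, and then repeats Algorithm \ref{alg:block}, dividing $r$ by $B$ each time.

\begin{algorithm}[h]
\caption{Block}\label{alg:block}
\begin{algorithmic}[1]
\STATE input: $x\in\mP$ and $r<1/(3k)$ with $h(x)\le\alpha r^2/2$; \ $z^\circ\gets\Core(x,r)$
\FOR{$\nu=0$, and then each $\nu\in\{1,2,4,\dots\}$ with $\nu\le k/D^4$}
\STATE from $x$, run $3\log_2B$ restricted phases with guess $\nu$ and radii $r,r/2,\dots$, and call the result $y$; abandon this guess if $\Core$ returns $0$ or adds more than $k$ vertices, or if a round peels more than $2k$ times
\STATE $v^+\gets\arg\min_{v\in\mV}\nabla f(y)\cdot v$, \ $W\gets\nabla f(y)\cdot\big(y-z^\circ-(1-m(z^\circ))v^+\big)$
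\STATE if $W\le\frac\alpha2(r/B)^2$, return $y$
\ENDFOR
\STATE return the result of $2\log_2B$ sliding phases from the $\sqrt k\,r$-state $(z^\circ,x-z^\circ)$\label{ln:fall}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:two}
Suppose that the minimizer is unique and $0<\epsilon\le\beta D^2/4$. The method above finds $x\in\mP$ with $h(x)\le\epsilon$ using $\tilde O\big(\sqrt\kappa\log\frac{\beta D^2}\epsilon\big)$ gradient evaluations and
\[
\tilde O\Big(\kappa kD^2\min\{k,D^4\}+\sqrt\kappa\,kD^2\log\frac{\beta D^2}\epsilon\Big)\ \text{LOO calls}.
\]
\end{theorem}

A few remarks are in order.
\begin{itemize}
\item Both methods store $O(1)$ vectors in $\reals^n$ and do $O(n)$ arithmetic operations per oracle call. The values $f(u_t)$ only shift $\psi_t$ by a constant and need not be computed. We have not optimized the numerical constants.
\item The gradient count in Theorem \ref{thm:one} is that of Nesterov's method with exact projections. Its order in $\kappa$ and $\epsilon$ is optimal among dimension-free bounds \cite{NY}. It improves on \cite{GM,G26} by a factor of at least $\sqrt\kappa\,kD^2$.
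\item As $\epsilon\to0$, Theorem \ref{thm:two} improves the LOO counts of \cite{GM,G26} by a factor $\sqrt\kappa$, up to logarithms.
\item Some questions remain. Unlike \cite{G26}, our methods need the problem parameters. We do not know whether the factor $\min\{k,D^4\}$ can be removed. Our lower bound says nothing about the dependence on $D$ or about the coefficient of the logarithm.
\end{itemize}

\section{Examples of Polytopes}\label{sec:ex}

\paragraph{Simplex.} Here $D=\sqrt2$, and $k$ is the number of non-zeros of $x^*$. Theorem \ref{thm:two} gives $\tilde O(\kappa k+\sqrt\kappa\,k\log(\beta/\epsilon))$ LOO calls. The same holds for a product of a bounded number of simplices, with $k$ defined through the optimal face.

\paragraph{Paths and matchings.} For the path polytope of an acyclic graph whose paths have at most $\ell$ edges, $D^2\le2\ell$. The same is true for bipartite perfect matchings with $\ell$ nodes per side. In both cases, optimizing over a face means deleting edges, and our oracle counts do not depend on the number of edges.

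\paragraph{Integral polytopes.} Any polytope $\{x\ge0,\ Ax=b\}$ with integer vertices, such as a transportation polytope with integer margins, satisfies our normalization without rescaling.

\section{Analysis}\label{sec:an}

\subsection{Geometry near a sparse point}
The first lemma is a form of the mass-transfer argument of \cite{GH,GM}. We count the vertices on the side that loses mass, which makes the bound persist as that side decreases.

\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item[(a)] Let $a$ be a positive combination of at most $\nu$ vertices, each of which is positive at some coordinate in $Z\subseteq I$. Then $m(a)\le\sum_{i\in J}a(i)$ for some $J\subseteq Z$ with $|J|\le\nu$.
\item[(b)] Let $z,z'\in\mC$ with $\dim\mF(z)<2k$. There are $a,a'\in\mC$ with $a\preceq z$, $a'\preceq z'$ and $z'=z-a+a'$, and a set $J\subseteq I$ with $|J|\le2k$, such that $a'$ vanishes on $J$ and $m(a)\le\sum_{i\in J}(z(i)-z'(i))$.
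\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put into $J$ one such coordinate for each vertex, and recall that positive vertex coordinates are at least $1$.

For (b), take $u\in\mC$ of maximum mass with $u\preceq z$ and $u\preceq z'$. Put $a=z-u$ and $a'=z'-u$. Write $a$ as a positive combination of at most $2k$ vertices. Each of them is positive at some coordinate of $I$ where $a'$ vanishes, since otherwise a small multiple of it could be added to $u$. Apply (a), and note that $a(i)=z(i)-z'(i)$ wherever $a'(i)=0$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $x\in\mP$ and $x^*\in X^*$ with $\|x-x^*\|\le r$. Let $\nu\ge1$ be an integer and $\mG=\mG(x,r/\sqrt\nu)$. Then $\dim\mG\le k+\nu-2$. Moreover, if $a\preceq x^*$ is a positive combination of at most $\nu$ vertices outside $\mG$, then $m(a)\le2\sqrt\nu\,r$.
\end{lemma}
\begin{proof}
Fewer than $\nu$ coordinates have $x^*(i)=0$ and $x(i)>r/\sqrt\nu$. So $\mG$ satisfies all but at most $\nu-1$ of the equations that define the affine hull of $\mF(x^*)$, and $\dim\mF(x^*)\le k-1$. For the second claim, Lemma \ref{lem:mass}(a) gives a set $J$ with $|J|\le\nu$, on which $x(i)\le r/\sqrt\nu$, such that
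\[
m(a)\le\sum_{i\in J}x^*(i)\le\sum_{i\in J}x(i)+\sqrt\nu\,\|x-x^*\|\le2\sqrt\nu\,r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
Let $x\in\mP$ and $x^*\in X^*$ with $\|x-x^*\|\le r$. Then $\Core(x,r)$ adds at most $k$ vertices. Its output satisfies $z\preceq x$, $z\preceq x^*$, $z\in\cone\mG(x,r)$ and $m(z)\ge1-2kr$.
\end{lemma}
\begin{proof}
On $I$ we have $z\le c\le\min\{x,x^*\}$, and $c(i)=0$ whenever $x(i)\le r$. This gives the three inclusions. The eligible vertices span a face of $\mF(x^*)$, and every addition shrinks this face strictly, so there are at most $k$ additions.

Write $x^*-z$ as a positive combination of at most $k$ vertices. At termination, each of them is positive at some $i$ with $z(i)=c(i)$. Its weight is therefore at most $x^*(i)-c(i)\le2r$.
\end{proof}

\subsection{The progress made in a round}
Fix a round with input $(z,p)$.

\begin{definition}
A point $x^\circ\in\mP$ is \emph{reachable} if, for every $\tilde z\in\mC$ with $\tilde z\preceq z$, we can write $x^\circ=\tilde z-a+b+b'$, where $a,b'\in\mC$, $a\preceq\tilde z$, $b\in\cone\mG$, $m(a)\le\Delta$ and $m(b')\le\rho$.
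\end{definition}

\begin{lemma}\label{lem:round}
Suppose that $\mG\neq\emptyset$, $\dim\mG\le2k-2$, $0<\rho\le\min\{1,\Delta\}$, $m(p)\le5\rho$ and $T\ge6k$. Then a round peels fewer than $2k$ times and makes at most $3T+2k$ LOO calls. Each step moves from $y\in\mP$ to $y^+=y+\gamma(q-y)\in\mP$, for a vector $q$ with
\begin{equation}\label{eq:local}
\|q-y\|\le10\Delta D,\qquad\nabla\phi(y)\cdot q\le\nabla\phi(y)\cdot x^\circ\quad\text{for every reachable }x^\circ.
\end{equation}
The output $(z',p')$ has $z'\in\cone\mG$ and $m(p')\le2\rho$. If $m(p)\le\rho$, then $m(p')\le\rho$.
\end{lemma}
\begin{proof}
Since $z$ only decreases, there are at most $2k-1$ peels. This gives the count of calls. We have $\mu+\delta-\rho\ge0$, because either $\delta=\Delta$ or $\mu=1$. Hence $z$ and $w$ stay in $\cone\mG$, the vector $p$ stays in $\mC$, and the total mass stays $1$. The step has the stated form with
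\[
q=z-\delta v^-+(\mu+\delta-\rho)v^\circ+\rho v^+,
\]
where $z$ is the value after the while loop.

Initially $\mu\le5\Delta$. Each peel adds less than $\gamma\Delta\le\Delta/(2k)$ to $\mu$, and each step adds at most $\gamma\Delta$. So $\mu\le9\Delta$ throughout. Now $q-y$ is the difference of $(\mu+\delta-\rho)v^\circ+\rho v^+$ and $w+p+\delta v^-$. These are elements of $\mC$ of the same mass $\mu+\delta\le10\Delta$, which proves the first bound in \eqref{eq:local}.

For the second, write $x^\circ=z-a+b+b'$ for the current $z$. Then $m(b)=\mu+m(a)-m(b')$. If $z\ne0$, we have $a\in\cone\mF(z)$ and $g\cdot v^+\le g\cdot v^\circ\le g\cdot v^-$. Therefore
\[
g\cdot x^\circ\ge g\cdot z+\mu\,g\cdot v^\circ-m(a)\,g\cdot(v^--v^\circ)-m(b')\,g\cdot(v^\circ-v^+)\ge g\cdot q.
\]
If $z=0$, then $a=0$, and the same chain holds without the term in $v^-$.

Finally, $m(p')-\rho=(1-\gamma)^T(m(p)-\rho)$ and $(1-\gamma)^T\le e^{-3}$.
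\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Let $x^*$ be the point of $X^*$ closest to $x$, so that $\|x-x^*\|\le r$. Put $g^*=\nabla f(x^*)$.

\paragraph{Step 1: rounds can be compared with $x^*$.}
Suppose first that $\rho<1$. Apply Lemma \ref{lem:face} with radius $14r$ and $\nu=k$. It gives $\dim\mG\le2k-2$. It also shows that every $a'\in\mC$ with $a'\preceq x^*$ is the sum of an element of $\cone\mG$ and an element of $\mC$ of mass at most $\rho$, since $a'$ is a combination of at most $k$ vertices. Taking $a'=x^*$ shows that $\mG\ne\emptyset$.

Line \ref{ln:prune} peels at most $2k-1$ vertices, each with weight at most $\tau$. Afterwards $z\in\cone\mG$ and $m(p)\le4\rho+2k\tau=5\rho$. So Lemma \ref{lem:round} applies to every round.

Suppose that a round starts at a point $y$ with $\|y-x^*\|\le14r$. For any $\tilde z\preceq y$ in $\cone\mG$, Lemma \ref{lem:mass}(b) with $z'=x^*$ gives
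\[
m(a)\le\sum_{i\in J}(y(i)-x^*(i))\le14\sqrt{2k}\,r\le\rho.
\]
Hence $x^*$ is reachable. Every step of such a round therefore satisfies
\begin{equation}\label{eq:R}
\|q-y\|\le R:=280\sqrt k\,Dr,\qquad\nabla\phi(y)\cdot q\le\nabla\phi(y)\cdot x^*.
\end{equation}
If $\rho\ge1$, then \eqref{eq:R} holds trivially with $q=v^+$.

\paragraph{Step 2: the subproblems.}
Fix $t$ and write $\phi=\phi_t$, $\lambda=\lambda_t$. We show that
\begin{equation}\label{eq:pre}
\|\nabla\phi(x^*)-g^*\|\le6\lambda r
\end{equation}
implies
\begin{equation}\label{eq:three}
\phi(y_t)-\phi(x^*)+\tfrac\lambda2\|c_t-x^*\|^2\le\frac{\lambda r^2}{2N}.
\end{equation}
Track the quantity $E=\phi(y)-\phi(x^*)+\frac\lambda2\|c-x^*\|^2$ along the rounds. Since $\phi$ is quadratic,
\[
\phi(y)-\phi(x^*)=g^*\cdot(y-x^*)+(\nabla\phi(x^*)-g^*)\cdot(y-x^*)+\tfrac\lambda2\|y-x^*\|^2.
\]
We have $\lambda\ge4\beta/N\ge4\alpha/9$. So \eqref{eq:std} and \eqref{eq:pre} show that initially $E\le\alpha r^2/2+7\lambda r^2\le9\lambda r^2$. They also show that $E\le9\lambda r^2$ forces $\frac12\|y-x^*\|^2-6r\|y-x^*\|\le9r^2$, and hence $\|y-x^*\|\le14r$.

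A step that obeys \eqref{eq:R} satisfies
\begin{align*}
\phi(y^+)&\le\phi(y)+\gamma\nabla\phi(y)\cdot(x^*-y)+\tfrac12\gamma^2\lambda R^2\\
&=(1-\gamma)\phi(y)+\gamma\phi(x^*)-\tfrac12\gamma\lambda\|y-x^*\|^2+\tfrac12\gamma^2\lambda R^2.
\end{align*}
Adding $\lambda/2$ times the inequality $\|c^+-x^*\|^2\le(1-\gamma)\|c-x^*\|^2+\gamma\|y-x^*\|^2$ gives
\[
E^+\le(1-\gamma)E+\tfrac12\gamma^2\lambda R^2.
\]
Suppose that $E\le9\lambda r^22^{-(l-1)}$ before round $l$. Then the round starts within $14r$ of $x^*$, and Step 1 applies. After the round,
\[
E\le9e^{-3}\lambda r^22^{-(l-1)}+\frac{3\lambda R^2}{2T}\le(0.9+5.9)\lambda r^22^{-l}\le9\lambda r^22^{-l}.
\]
After $\lceil\log_2(18N)\rceil$ rounds this gives \eqref{eq:three}.

\paragraph{Step 3: the outer loop.}
Let $A_t=t(t+1)/2$ and $\Psi_t=A_th(x_t)+2\beta\|c_t-x^*\|^2$, so that $\Psi_0\le2\beta r^2$. We prove by induction that, for $1\le t\le N$, condition \eqref{eq:pre} holds and
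\begin{equation}\label{eq:pot}
\Psi_t+\beta\|y_t-c_{t-1}\|^2\le\Psi_{t-1}+2\beta r^2/N.
\end{equation}
Assume this for all indices below $t$. For $1\le s<t$, the left side of \eqref{eq:pot} is then at most $4\beta r^2$. This gives $\|c_s-x^*\|\le\sqrt2r$, $\|y_s-c_{s-1}\|\le2r$ and $h(x_s)\le4\beta r^2/A_s$.

Let $t\ge2$. The point $x_{t-1}$ is an average of $y_1,\dots,y_{t-1}$, so $\|x_{t-1}-x^*\|\le(2+\sqrt2)r$ and $\|c_{t-1}-x_{t-1}\|\le5r$. By \eqref{eq:std},
\[
\|\nabla f(u_t)-g^*\|\le\sqrt{2\beta h(x_{t-1})}+\beta\theta_t\|c_{t-1}-x_{t-1}\|\le\frac{6\beta r}t+\frac{10\beta r}t=4\lambda_tr.
\]
For $t=1$ the same bound holds because $u_1=x$. Adding $\lambda_t\|c_{t-1}-x^*\|\le\sqrt2\lambda_tr$ proves \eqref{eq:pre}, and hence \eqref{eq:three}.

Next, $x_t-u_t=\theta_t(y_t-c_{t-1})$ and $\beta\theta_t/2\le\lambda_t/4$. Smoothness, convexity and then \eqref{eq:three} give
\begin{align*}
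h(x_t)&\le(1-\theta_t)h(x_{t-1})+\theta_t\Big[\nabla f(u_t)\cdot(y_t-x^*)+\tfrac{\lambda_t}4\|y_t-c_{t-1}\|^2\Big]\\
&\le(1-\theta_t)h(x_{t-1})+\frac{\theta_t\lambda_t}2\Big[\|c_{t-1}-x^*\|^2-\|c_t-x^*\|^2-\tfrac12\|y_t-c_{t-1}\|^2+\tfrac{r^2}N\Big].
\end{align*}
Multiplying by $A_t$, and using $A_t(1-\theta_t)=A_{t-1}$ and $A_t\theta_t\lambda_t=4\beta$, proves \eqref{eq:pot}.

It follows that $h(x_N)\le8\beta r^2/N^2\le\alpha r^2/8$. Since $\theta_1=1$, the point $x_N$ is an average of $y_1,\dots,y_N$. The splits of these points have first part in $\cone\mG$ (or equal to $0$ when $\rho\ge1$) and second part of mass at most $2\rho=112\sqrt k\,(r/2)$. So the output is an $(r/2)$-state.

The phase evaluates $N$ gradients of $f$. Each of the $N$ subproblems takes $O(NkD^2)$ LOO calls, because the round lengths grow geometrically. After $j$ phases the error is at most $4^{-j}\beta D^2/2$, which gives the stated totals.\qed

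\subsection{Restricted phases}
From here on $X^*=\{x^*\}$. Fix a convex decomposition $x^*=\sum_j\omega_jv_j$ with at most $k$ vertices, and put $\Lambda=\log_2B$.

\begin{lemma}\label{lem:res}
Let $h(x)\le\alpha r^2/2$ and $r<1/(3k)$. Suppose that the weights $\omega_j\le2r$ can be divided into a group of at most $\nu$ weights and a remainder of total at most $r/(\kappa D^2)$. Then Algorithm \ref{alg:res} triggers none of the abandonment rules of Algorithm \ref{alg:block}, and it returns a point with $h\le\alpha r^2/8$.

Whether or not these hypotheses hold, a restricted phase run under those rules uses $O(\sqrt\kappa)$ gradients and $O(\Lambda\sqrt\kappa\,kD^2+\nu\kappa D^6)$ LOO calls.
\end{lemma}
\begin{proof}
We have $\|x-x^*\|\le r$ and $\rho<1$. Define the compact convex set
\[
\mK=\{z+p\mid z\in\cone\mG,\ p\in\mC,\ m(z)+m(p)=1,\ m(p)\le\rho\}.
\]
A vertex $v_j\notin\mG$ is positive at a coordinate with $x(i)\le r$, so $\omega_j\le x^*(i)\le2r$. By the hypothesis and Lemma \ref{lem:face}, these vertices have total weight at most $\rho$. Thus $x^*\in\mK$. The same lemma gives $\dim\mG\le2k-2$.

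By Lemma \ref{lem:core}, $\bar z$ is well defined, $\bar z\in\mG\cap\mF(x^*)$ and $\|\bar z-x^*\|\le2kDr$. Hence $\|\bar z-x\|\le3kDr$, and \eqref{eq:std} gives $h(\bar z)\le2\beta(kDr)^2$.

Let $\psi_t^*=\min_{\mK}\psi_t$, attained at $\hat y_t$. We prove by induction on $t$ that
\begin{equation}\label{eq:ind}
y_t\in\mK,\qquad\psi_t(y_t)\le\psi_t^*+\zeta,\qquad A_tf(x_t)\le\psi_t^*+2t\zeta.
\end{equation}
This is Nesterov's estimate-sequence argument \cite{Nes}. We use it here because it needs the subproblems to be solved only to accuracy $\zeta$ in value.

\emph{The outer inequality.} Let $t\ge1$ and $y\in\mK$. Since $\psi_{t-1}$ is $4\beta$-strongly convex,
\begin{align*}
\psi_{t-1}(y)-\psi_{t-1}^*&\ge2\beta\|y-\hat y_{t-1}\|^2\\
&\ge\beta\|y-y_{t-1}\|^2-2\beta\|y_{t-1}-\hat y_{t-1}\|^2\ \ge\ \beta\|y-y_{t-1}\|^2-\zeta.
\end{align*}
Smoothness, convexity and $A_t\theta_t^2\le2$ then give
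\begin{align}
A_tf\big((1-\theta_t)x_{t-1}+\theta_ty\big)&\le A_{t-1}f(x_{t-1})+\psi_t(y)-\psi_{t-1}(y)+\beta\|y-y_{t-1}\|^2\notag\\
&\le\psi_t(y)+(2t-1)\zeta.\label{eq:est}
\end{align}
Taking $y=\hat y_t$ shows that $\psi_t^*\ge A_tf^*-2\beta r^2$. This is also true for $t=0$. By convexity, $\psi_t(y)\le A_tf(y)+2\beta\|y-x\|^2$ for all $y$. As $A_t\le81\kappa$,
\[
\psi_t(\bar z)-\psi_t^*\le A_th(\bar z)+2\beta\|\bar z-x\|^2+2\beta r^2\le2\beta\big(10\sqrt\kappa\,kDr\big)^2.
\]

\emph{The subproblem.} We claim that before each round the current point $y=z+p$ has $m(p)\le\rho$ and $\psi_t(y)-\psi_t^*\le2\beta\eta^2$. We have just checked this for the first round. Assume it for the current round, so that $\|y-\hat y_t\|\le\eta$.

Write $\hat y_t=\hat z+\hat p$ as in the definition of $\mK$. For $\tilde z\preceq z$, apply Lemma \ref{lem:mass}(b) to $\tilde z$ and $\hat z$. This gives $\hat y_t=\tilde z-a+a'+\hat p$, where $a'\preceq\hat z$ lies in $\cone\mG$. If $a'=0$, then $m(a)=m(\tilde z)-m(\hat z)\le\rho$. Otherwise some vertex $v_0\in\mF(a')$ vanishes on $J$, so every vertex $v$ satisfies
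\[
\sum_{i\in J}v(i)\le\sum_{i\in J}v(i)^2\le\|v-v_0\|^2\le D^2.
\]
Consequently
\[
m(a)\le\sum_{i\in J}\big(y(i)-\hat y_t(i)+\hat p(i)\big)\le\sqrt{2k}\,\eta+\rho D^2\le\Delta.
\]
In both cases $\hat y_t$ is reachable. By Lemma \ref{lem:round}, convexity and $4\beta$-smoothness, each step satisfies
\[
\psi_t(y^+)-\psi_t^*\le(1-\gamma)(\psi_t(y)-\psi_t^*)+200\gamma^2\beta\Delta^2D^2.
\]
So the round ends with $m(p)\le\rho$ and with a gap of at most $2e^{-3}\beta\eta^2+600\beta\Delta^2D^2/T\le2\beta(\eta/2)^2$. This proves the claim, and with it the first two parts of \eqref{eq:ind}. The third part is trivial for $t=0$, and for $t\ge1$ it follows from \eqref{eq:est} with $y=y_t$.

Since $x^*\in\mK$, we have $\psi_N^*\le A_Nf^*+2\beta r^2$. Hence $A_Nh(x_N)\le4\beta r^2$, and $h(x_N)\le\alpha r^2/8$. Lemmas \ref{lem:core} and \ref{lem:round} show that no abandonment rule is triggered.

\emph{The cost.} The round lengths are fixed in advance, and the abandonment rules bound all other calls. A subproblem has $O(\Lambda)$ rounds, of length $O(kD^2+\rho^2D^6/\eta^2)$, and $\eta$ decreases geometrically while $\eta^2>r^2/(2N)$. So a subproblem costs
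\[
O(\Lambda kD^2+N\rho^2D^6/r^2)=O(\Lambda kD^2+\nu\sqrt\kappa D^6)
\]
calls. There are $N+1$ subproblems.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

\paragraph{Every block is correct.}
By Lemma \ref{lem:core}, $x^*\in z^\circ+(1-m(z^\circ))\mP$. Put $g=\nabla f(y)$ and $q=z^\circ+(1-m(z^\circ))v^+\in\mP$. Then $g\cdot q\le g\cdot x^*$, so
\[
W\ge g\cdot(y-x^*)\ge h(y).
\]
An accepted point therefore has $h(y)\le\frac\alpha2(r/B)^2$, even if the guess was wrong.

In line \ref{ln:fall}, the pair $(z^\circ,x-z^\circ)$ is a $\sqrt k\,r$-state, because $z^\circ\preceq x^*$ and $m(x-z^\circ)\le2kr$. Theorem \ref{thm:one} gives the same error bound there, since $\sqrt k\le B$.

\paragraph{A large enough guess is accepted.}
For a block with radius $r$, let $\nu^*$ be the number of weights $\omega_j$ in the window $(r/B^4,\,2r]$. Let $\nu\ge\nu^*$. At any radius $r'\in[r/B^3,r]$, the weights below the window total at most $kr/B^4\le r'/(\kappa D^2)$. So Lemma \ref{lem:res} applies to all $3\Lambda$ phases, and $h(y)\le\alpha s^2/2$ with $s=r/B^3$.

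Then $\|y-x^*\|\le s$, and smoothness gives $g\cdot(y-x^*)\le h(y)+\beta s^2/2\le\beta s^2$. Also $g^*\cdot(x^*-q)\le0$ and $\|x^*-q\|\le2kDr$. Hence
\[
W\le\beta s^2+(g-g^*)\cdot(x^*-q)\le\beta s^2+2\beta kDrs\le\frac{3\beta kDr^2}{B^3}\le\frac{\alpha r^2}{2B^2},
\]
and the guess is accepted.

\paragraph{The total cost.}
The initial stage has $O(\Lambda)$ sliding phases and costs $O(\Lambda\kappa kD^2)$ LOO calls. With $L=\log(\beta D^2/\epsilon)$, there are $O(1+L/\Lambda)$ blocks. Each block tries $O(\Lambda)$ guesses of $O(\Lambda)$ phases each. The gradient count is therefore $O(\Lambda\sqrt\kappa(L+\Lambda))$. The first term in the cost of Lemma \ref{lem:res} contributes $O(\Lambda^2\sqrt\kappa\,kD^2(L+\Lambda))$ LOO calls in total.

It remains to add up the terms $\nu\kappa D^6$ and the cost of line \ref{ln:fall}. In a block with $\nu^*=0$ there are none. If $\nu^*\ge1$, the guesses tried sum to $O(\min\{\nu^*,k/D^4\})$, and line \ref{ln:fall} is reached only if $\nu^*>k/(2D^4)$. So the block contributes
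\[
O\big(\Lambda\kappa D^2\min\{\nu^*D^4,k\}\big)=O\big(\nu^*\Lambda\kappa D^2\min\{D^4,k\}\big).
\]
The endpoints of a window have ratio $2B^4\le B^5$, and successive windows shrink by the factor $B$. Each weight thus lies in at most five windows, and the values $\nu^*$ sum to at most $5k$ over all blocks. These terms total $O(\Lambda\kappa kD^2\min\{k,D^4\})$, as required.\qed

\section{Lower Bound for Problems with a Sparse Solution}\label{sec:lb}

The lower bound in \cite{GM} is $\Omega(k)$, and it is proved for $\kappa=1$. The bounds in \cite{G26b} are essentially $\Omega(\kappa)$, and they are proved for a vertex solution of an unknown polytope. We show that the product $\kappa k$ is necessary, already on the simplex.

Our model is a relaxation of Lan's \cite{Lan13}. A \emph{span method} may be randomized, and it may call the LOO on any face with any objective. It may evaluate $f$ and $\nabla f$ any number of times, but only in the linear span of the vertices returned so far. Its output must lie in that span. On the simplex, the methods of \cite{GM} and of this paper are span methods when started from a vertex.

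\begin{theorem}\label{thm:lb}
Let $k\ge1$ and $M\ge2$ be integers, let $\alpha>0$, and put $\kappa=4M$ and $n=kM$. Take any span method that makes at most $\kappa k/64$ LOO calls on the unit simplex in $\reals^n$. There is an $\alpha$-strongly convex, $\kappa\alpha$-smooth quadratic, whose minimizer over the simplex has $k$ non-zeros, on which the expected error of the method is at least $3\alpha/(8k)$.
\end{theorem}
\begin{proof}
Partition $[n]$ into groups $Q_1,\dots,Q_k$ of size $M$. Let $S$ contain one index from each group, chosen uniformly and independently. Define
\[
f_S(x)=\alpha\sum_{j=1}^k\Big(\sum_{i\in Q_j}x(i)-\frac1k\Big)^2+M\alpha\sum_{i\notin S}x(i)^2.
\]
Consider a vector $u$ supported on one group. Put $\sigma=\sum_iu(i)$ and $U=\sum_{i\notin S}u(i)^2$. The Hessian form at $u$ equals $2\alpha\sigma^2+2M\alpha U$, which is at most $4M\alpha\|u\|^2$. The entry of $u$ in $S$ has square at most $2\sigma^2+2(M-1)U$, so the form is at least $\alpha\|u\|^2$.

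The Hessian is block diagonal, so $f_S$ has the stated constants. Its global minimum is $0$, attained at the point $x^*$ of the simplex that equals $1/k$ on $S$.

Each LOO call reveals one coordinate. Tell the method, for free, whether that coordinate is in $S$. At points supported on the revealed coordinates, $f_S$ and $\nabla f_S$ are determined by this information. So, given the history, each index of $S$ not yet found is uniform over the unrevealed coordinates of its group.

A call therefore finds a new index of $S$ with probability at most $2/M$, unless at least $M/2$ coordinates of its group were already revealed. In $t$ calls, at most $2t/M$ groups reach that stage. For $t\le kM/16$, the expected number of indices found is thus at most $4t/M\le k/4$.

The output $x$ vanishes at every index not found. Hence
\[
\mathbb{E}f_S(x)\ge\frac\alpha2\,\mathbb{E}\|x-x^*\|^2\ge\frac\alpha2\cdot\frac{3k}4\cdot\frac1{k^2}=\frac{3\alpha}{8k}.
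\]
Some fixed $S$ attains this bound.
\end{proof}

On the simplex, then, every accuracy $\epsilon<3\alpha/(8k)$ requires $\Omega(\kappa k)$ LOO calls in the worst case. Theorem \ref{thm:two} matches this up to powers of $\log(2\kappa k)$ throughout the range $\beta e^{-\sqrt\kappa}\le\epsilon<3\alpha/(8k)$.

\end{document}
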